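# Renormalization-group-stable Higgs alignment in the 2HDM

Claude

*Autonomous unpublished manuscript*

## Abstract

Haber and Silva classified the scalar potentials of the two Higgs doublet model (2HDM) in which a symmetry of the vacuum enforces exact Higgs alignment. We remove the symmetry assumption and require only that alignment survive one-loop renormalization group (RG) running. In the absence of Yukawa couplings, alignment over an arbitrarily short interval of a single RG trajectory forces the inert limit, $Y_3=Z_6=Z_7=0$. We then include arbitrary Yukawa matrices and consider all RG-stable relations, linear or not, that do not involve the gauge couplings. The potential is again inert. For massive, nondegenerate fermions with CP-violating quark mixing, two possibilities remain. Either the second Higgs basis doublet decouples from the quarks and has one of two leptonic textures, or the two doublets couple with equal total strength to each fermion species. The second possibility can be realized with no unbroken symmetry, but for hierarchical masses it entails tree-level flavor changing neutral currents. Hence the inert doublet model is the only flavor-conserving 2HDM with stable alignment.

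## I. Introduction

The couplings of the 125 GeV scalar measured at the LHC agree with those of the Standard Model (SM) Higgs boson [1]. If a second doublet is not much heavier, this agreement calls for Higgs alignment without decoupling [2]. In the Higgs basis of the 2HDM, exact alignment is the condition $Y_3=Z_6=0$. One would like to know when it can hold at more than one renormalization scale.

The familiar example is the inert doublet model (IDM) [3], where an unbroken $\mathbb Z_2$ symmetry also sets $Z_7=0$. Larger symmetries that yield alignment were identified in Ref. [4]. Haber and Silva [5] completed the list of potentials that are aligned because of a residual symmetry, and all of their cases satisfy $Z_7=0$. Their classification presupposes the symmetry and leaves out the Yukawa sector. The running of particular aligned models was examined in Ref. [6].

The symmetry assumption can no longer be taken for granted. Ferreira, Grzadkowski, Ogreid and Osland [7] found RG-stable relations in the 2HDM that follow from no conventional symmetry. These have since been explained and extended by complexification, outer automorphisms and spurion methods [8–10]. Such constructions give sufficient conditions for stability, so they cannot decide whether further aligned regions exist. The closest precedent for a necessary condition is the analysis of proportional Yukawa matrices by Ferreira, Lavoura and Silva [11].

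We obtain two results. First, in the setting of Ref. [5], alignment with $Z_7\neq0$ can occur only at isolated scales. This holds however the scalar parameters are tuned against each other or against the gauge couplings. Second, we allow arbitrary Yukawa matrices and derive the restrictions that stable alignment places on them.

Throughout, alignment refers to the running parameters of the tree-level potential in a mass-independent scheme. Finite loop corrections and neutrino masses are not included.

Section II collects the RG equations. Section III treats the bosonic sector and Section IV the Yukawa sector. Section V contains our conclusions, and two appendices complete the proof of Section III.

## II. The scalar potential and its RG equations

In any scalar field basis, write

$$
\begin{aligned}
\mathcal V={}&Y_1\Phi_1^\dagger\Phi_1+Y_2\Phi_2^\dagger\Phi_2+[Y_3\Phi_1^\dagger\Phi_2+{\rm h.c.}]+\tfrac12Z_1(\Phi_1^\dagger\Phi_1)^2+\tfrac12Z_2(\Phi_2^\dagger\Phi_2)^2\\
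&+Z_3(\Phi_1^\dagger\Phi_1)(\Phi_2^\dagger\Phi_2)+Z_4|\Phi_1^\dagger\Phi_2|^2\\
&+\left\{\tfrac12Z_5(\Phi_1^\dagger\Phi_2)^2+[Z_6\Phi_1^\dagger\Phi_1+Z_7\Phi_2^\dagger\Phi_2]\Phi_1^\dagger\Phi_2+{\rm h.c.}\right\}.
\end{aligned}\tag{2.1}
$$

We assume that the $Y_i$ do not all vanish. A basis is *aligned* if $Y_3=Z_6=0$, and *inert* if also $Z_7=0$. A vacuum exhibits exact alignment precisely when its Higgs basis is aligned. No positivity condition on $\mathcal V$ will be needed.

Let a prime denote $d/dt$, with $t=\ln\mu/16\pi^2$. The electroweak couplings obey $(g^2)'=-6g^4$ and $(g_Y^2)'=14g_Y^4$. Define

$$
\begin{gathered}
S=Z_1+Z_2,\qquad \tau=4Z_3+2Z_4,\qquad \Sigma=\tfrac14\tau^2+Z_4^2+2|Z_5|^2,\\
U=3g^4+g_Y^4,\qquad V=g^2g_Y^2,\qquad G=\tfrac34U+\tfrac32V .
\end{gathered}
$$

The bosonic one-loop equations are [12]

$$
\begin{aligned}
Z_1'&=12Z_1^2+\Sigma+24|Z_6|^2+G,\\
Z_3'&=S(6Z_3+2Z_4)+4Z_3^2+2Z_4^2+2|Z_5|^2+4|Z_6|^2+4|Z_7|^2+16\,{\rm Re}(Z_6Z_7^*)+G-3V,\\
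Z_4'&=(2S+8Z_3+4Z_4)Z_4+8|Z_5|^2+10|Z_6|^2+10|Z_7|^2+4\,{\rm Re}(Z_6Z_7^*)+3V,\\
Z_5'&=(2S+8Z_3+12Z_4)Z_5+10Z_6^2+10Z_7^2+4Z_6Z_7,\\
Z_6'&=(12Z_1+6Z_3+8Z_4)Z_6+(6Z_3+4Z_4)Z_7+10Z_5Z_6^*+2Z_5Z_7^*,\\
Y_1'&=6Z_1Y_1+\tau Y_2+12\,{\rm Re}(Y_3Z_6^*),\\
Y_3'&=6Z_6Y_1+6Z_7Y_2+(2Z_3+4Z_4)Y_3+6Z_5Y_3^* .
\end{aligned}\tag{2.2}
$$

The equations for $Z_2,Z_7,Y_2$ follow from $1\leftrightarrow2$, $6\leftrightarrow7$. We have suppressed the terms $-\gamma_gZ_i$ and $-\frac12\gamma_gY_i$, where $\gamma_g=9g^2+3g_Y^2$.

In terms of the bilinears $K_\mu=\Phi_a^\dagger(\sigma_\mu)_{ab}\Phi_b$ [13],

$$
\mathcal V=M_0K_0+M\!\cdot\! K+\tfrac12AK_0^2+K_0\,P\!\cdot\! K+\tfrac12K\!\cdot\! EK ,
$$

and eq. (2.2) gives

$$
\begin{aligned}
A'&=16A^2+4A\,{\rm Tr}E+4\,{\rm Tr}E^2+24P^2+\tfrac34U,\qquad P'=24(A+E)P,\\
E'&=(12A-4\,{\rm Tr}E)E+16E^2+24PP^{\mathsf T}+\tfrac32V\,\mathbb 1,\\
M'&=12M_0P+(2A-2\,{\rm Tr}E+12E)M .
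\end{aligned}\tag{2.3}
$$

A basis whose third axis is the unit vector $n$ is aligned if and only if $M\times n=(P+En)\times n=0$. The condition $P=0$ defines the exceptional region ERPS4 of Ref. [5], where $Z_7=-Z_6$ in every basis.

The Higgs basis can itself depend on the scale. A rotation $\delta\Phi_1=-\omega\Phi_2\,dt$, $\delta\Phi_2=\omega^*\Phi_1\,dt$ contributes

$$
Y_3'\ni\omega(Y_2-Y_1),\qquad Z_6'\ni\omega(Z_3+Z_4-Z_1)+\omega^*Z_5 .\tag{2.4}
$$

These terms can cancel those proportional to $Z_7$ in eq. (2.2). Thus $Z_7=0$ cannot be read off from the beta functions.

## III. Stable alignment in the bosonic sector

In this section we prove the following statement.

**Result 1.** *Consider any solution of the one-loop equations with $g>0$ and vanishing Yukawa couplings. The values of $t$ at which there is an aligned basis with $Z_7\ne0$ have no accumulation point in the interval of existence of the solution.*

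A fixed basis that is inert at one scale is inert at all scales. Hence a potential that is aligned over any interval has an exact $\mathbb Z_2$ symmetry.

The solution is analytic in $t$, so a relation that holds on an interval holds up to the singularities of the solution. We shall obtain a contradiction at such a singularity. This uses only the differential equations and does not require perturbation theory to be accurate there.

### A. An infrared singularity

In a fixed basis, put $x=Z_1/g^2$ and $r=g_Y^2/g^2$. Then

$$
x'\ge g^2\left[12x^2-3(1+r)x+\tfrac34(1+r)^2+\tfrac32\right]\ge g^2(1+x^2).
$$

Thus $(\arctan x)'\ge g^2$. Since $\int g^2dt$ diverges at the infrared pole of $g$, the solution cannot reach that pole. It ends at a larger value $t_*$, where the gauge couplings are finite and the norm of the quartic couplings diverges.

Define

$$
\Omega=\exp\int_{t_*}^t\gamma_g\,dt,\qquad s=\int_{t_*}^t\frac{dt}{\Omega}.
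$$

For the rest of this section and in the appendices, $Z_i,Y_i,U,V$ stand for $-\Omega Z_i,\ \Omega^{1/2}Y_i,\ \Omega^2U,\ \Omega^2V$, and a prime means $-d/ds$. Eqs. (2.2) and (2.3) then hold exactly as displayed. Expanding $U=U_0+U_1s+\dots$ and $V=V_0+V_1s+\dots$, the gauge RG equations give

$$
U_0>0,\qquad U_1>0,\qquad V_0\ge0,\qquad V_1\ge0 .\tag{3.1}
$$

Regard the quartic couplings as a symmetric rank-four tensor $Z$ in the eight real fields. Its equation is $Z'=\mathcal B(Z)+O(1)$, with $\mathcal B$ quadratic. It is known that $\mathcal B$ is the gradient of $\frac13\langle Z,\mathcal B(Z)\rangle$ in the Euclidean inner product [14]. Moreover $\mathcal B(Z)\neq0$ for $Z\ne0$, because as a polynomial in the fields it is proportional to the trace of the squared Hessian of the quartic potential.

Set $z=Z/|Z|$, $F=\langle z,\mathcal B(z)\rangle$ and $d\sigma=-|Z|ds$. Then

$$
\frac{d}{ds}\frac1{|Z|}=F+o(1),\qquad \frac{dF}{d\sigma}=3|\mathcal B(z)-Fz|^2+O(|Z|^{-2}).
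$$

The first equation shows that $\sigma\to\infty$ as $s\to0$. In the second, the error term is integrable and $F$ is bounded. Hence $F$ converges and $|\mathcal B(z)-Fz|^2$ is integrable. The latter has a bounded derivative, so it tends to zero.

The limit of $F$ is nonzero because $\mathcal B(z)\ne0$, and it is positive by the first equation. Therefore $sZ$ approaches the set of nonzero solutions of

$$
\mathcal B(Z)=Z.\tag{3.2}
$$

These are determined in Appendix A.

### B. The scale-dependent Higgs basis

Suppose that Result 1 fails. If $M\equiv0$, eq. (2.3) gives $P\equiv0$, and every aligned basis is inert. Hence $M\not\equiv0$, and we can write $M=m(t)n(t)$ with $m$ and the unit vector $n$ analytic. By analyticity, one of $\pm n$ defines a basis that is aligned for all $t$ and has $Z_7\not\equiv0$. We use this basis and choose its phase analytically so that $Z_7$ is real.

The conditions $Y_3'=Z_6'=0$ read

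$$
\omega=\kappa Z_7,\qquad \kappa=\frac{6Y_2}{Y_1-Y_2},\qquad 6Z_3+4Z_4+2Z_5=\kappa(Z_1-Z_3-Z_4-Z_5).\tag{3.3}
$$

The rotation also adds $(-4,2,2,2)\,\omega Z_7$ to $(Z_2',Z_3',Z_4',Z_5')$, and $\omega(Z_2-Z_3-Z_4-Z_5)$ to $Z_7'$. In particular, with $w=Z_7^2$,

$$
\tau'=6S\tau+\tau^2+12Z_4^2+24|Z_5|^2+(36+12\kappa)w+3U.\tag{3.4}
$$

Note that $Y_2\not\equiv0$, since otherwise $\tau=\kappa=0$ while $\tau'>0$.

Next, $Z_5$ is real. Otherwise eq. (3.3) gives $\kappa\equiv-2$, so that $Y_1=-2Y_2$ and $\tau=-2Z_1$. The equation $(Y_1+2Y_2)'=0$ then gives $Z_2=\frac12Z_1$. But this implies $(\tau+2Z_1)'\ge10Z_1^2+3U>0$, a contradiction.

Introduce $\rho=\frac23(Z_4+2Z_5)$, $\delta=Z_4-Z_5$ and $\eta=Y_1/Y_2$. Then $\Sigma=\frac14\tau^2+\frac34\rho^2+\frac23\delta^2$, and

$$
\begin{aligned}
Z_1'&=12Z_1^2+\Sigma+G,\qquad Z_2'=12Z_2^2+\Sigma+G+(24-4\kappa)w,\\
\tau'&=6S\tau+\tau^2+9\rho^2+8\delta^2+(36+12\kappa)w+3U,\\
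\rho'&=(2S+2\tau+4\rho)\rho-\tfrac{16}9\delta^2+(20+4\kappa)w+2V,\\
\delta'&=(2S+2\tau-4\rho+\tfrac83\delta)\delta+3V,\\
w'&=\left[24Z_2+3\tau+15\rho+\kappa(2Z_2-\tfrac12\tau-\tfrac32\rho)\right]w,\\
\eta'&=\tau(1-\eta^2)+6(Z_1-Z_2)\eta .
\end{aligned}\tag{3.5}
$$

The last condition in eq. (3.3) becomes

$$
4Z_1-2\rho=\eta(\tau+\rho).\tag{3.6}
$$

Differentiate eq. (3.6), use it to eliminate $Z_1$, and divide by $1-\eta$. With $W=w/(1-\eta)^2$, the result is

$$
4Z_2\rho=8(1+10\eta+7\eta^2)W-\eta(\tau+\rho)^2-5\rho(\tau-\rho)+\tfrac{56}9\delta^2+3U+2V.\tag{3.7}
$$

### C. Exclusion of the limiting potentials

By Appendix A, eq. (3.2) has six nonzero solutions with $Z_6=0$ and real $Z_5$. Hence $sZ$ converges to one of the entries of Table I.

**Table I.** Possible limits as $s\to0$. In all cases $sZ_7\to0$.

| Case | $\lim s(Z_1,Z_2,Z_3,Z_4,Z_5)$ |
|---|---|
| (a) | $\frac1{16}(1,1,1,0,0)$ |
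| (b$_\pm$) | $\frac1{24}(1,1,1,1,\pm1)$ |
| (c$_j$), $j=0,1$ | $\frac1{12}(1,j,0,0,0)$ |
| (d) | $\frac1{12}(0,1,0,0,0)$ |

Below, a hat denotes multiplication by $s$, except that $\hat w=s^2w$. A dot denotes $-s\,d/ds$.

#### 1. Cases (a) and (b)

In case (a), $P\ne0$ because $Z_7\not\equiv0$. Eq. (2.3) then gives $|P|=s^{-3/2+o(1)}$, which contradicts $Z=O(1/s)$.

In case (b$_+$), $(\hat\tau,\hat\rho)\to(\frac14,\frac1{12})$, so eq. (3.6) gives $\eta\to0$. This is incompatible with $\dot\eta\to\frac14$.

In case (b$_-$), $(\hat\tau,\hat\rho,\hat\delta)\to(\frac14,-\frac1{36},\frac1{12})$, so $\eta\to1$. Eq. (3.7) then requires $144s^2W\to-\frac1{27}$, although $W\ge0$.

#### 2. Case (c)

Here eq. (3.6) gives $\zeta\equiv1/\eta\to0$, and so $\kappa\to0$. The nonzero vector $X=(\zeta,\hat\tau,\hat\rho,\hat w,\hat\delta^2,s^2)^{\mathsf T}$ obeys $\dot X=[\mathcal N+o(1)]X$, where

$$
\mathcal N=\begin{pmatrix}
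\frac{j-1}2&1&0&0&0&0\\
0&\frac{j-1}2&0&36&8&3U_0\\
0&0&\frac{j-5}6&20&-\frac{16}9&2V_0\\
0&0&0&2j-2&0&0\\
0&0&0&0&\frac{j-5}3&0\\
0&0&0&0&0&-2
\end{pmatrix}.
$$

Eq. (3.6) states that $\varphi(X)\equiv X_1-3(X_2+X_3)=o(|X|)$. Let $X_\infty$ be a limit point of $X/|X|$. Continuous dependence on initial data and coefficients gives $\varphi(e^{\sigma\mathcal N}X_\infty)=0$ for all $\sigma$. Consequently, every generalized eigenspace in which $X_\infty$ has a nonzero component contains an eigenvector annihilated by $\varphi$.

The eigenvalues other than $-2$ have one-dimensional eigenspaces:

- For $(j-1)/2$ and $(j-5)/6$, these are the first and third coordinate axes, on which $\varphi\neq0$.
- For $(j-5)/3$, normalize $X_5=1$. Then $(X_2,X_3)=(-\frac{48}7,\frac{32}{15})$ for $j=0$ and $(-6,\frac83)$ for $j=1$. In both cases $X_1>0$, so $\varphi>0$.

Thus $X_\infty$ belongs to the eigenvalue $-2$, which has no nontrivial Jordan block. Its components $X_4$ and $X_6$ are non-negative and not both zero. The eigenvalue equation then gives $X_2<0$, $X_3\le0$ and $X_1>0$. Hence $\varphi(X_\infty)>0$, a contradiction.

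#### 3. Case (d)

Writing $\eta=\tan\psi$, we have $\dot\psi=-\frac14\sin2\psi+o(1)$. Hence either $1/\eta\to0$ or $\eta\to0$.

Suppose that $1/\eta\to0$. Then $\kappa\to0$ and $\dot{\hat w}=o(1)\hat w$, so $\hat w>0$ for small $s$. The ratios $(\hat\tau,\hat\rho,\hat\delta^2,s^2)/\hat w$ obey an inhomogeneous linear system. Its matrix tends to a triangular matrix with diagonal $(-\frac12,-\frac56,-\frac53,-2)$, and its source tends to $(36,20,0,0)$. The ratios therefore tend to $(72,24,0,0)$.

In eq. (3.7), replace $\eta(\tau+\rho)$ by $4Z_1-2\rho$ and divide by $w$. The two sides tend to $8$ and $56$, a contradiction.

The alternative $\eta\to0$ is consistent at leading order. Appendix B shows that it fails at subleading order, which completes the proof of Result 1.

## IV. Stable alignment with arbitrary Yukawa couplings

We return to the original variables and add, for three generations,

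$$
-\mathcal L_Y=\bar Q_L(\Gamma_a\Phi_ad_R+\Delta_a\tilde\Phi_au_R)+\bar L_L\Pi_a\Phi_ae_R+{\rm h.c.}
$$

In the Higgs basis, $\Delta_1,\Gamma_1,\Pi_1$ are proportional to the mass matrices. Define $\gamma=\gamma^u+\gamma^d+\gamma^e$, where

$$
\gamma^u_{ab}=3\,{\rm Tr}(\Delta_b^\dagger\Delta_a),\qquad\gamma^d_{ab}=3\,{\rm Tr}(\Gamma_a^\dagger\Gamma_b),\qquad\gamma^e_{ab}={\rm Tr}(\Pi_a^\dagger\Pi_b).
$$

With a sum over $l$, the one-loop equations are [11]

$$
\begin{aligned}
\Gamma_k'&=-a_d\Gamma_k+\gamma_{lk}\Gamma_l+\Gamma_k\Gamma_l^\dagger\Gamma_l+\tfrac12(\Gamma_l\Gamma_l^\dagger+\Delta_l\Delta_l^\dagger)\Gamma_k-2\Delta_l\Delta_k^\dagger\Gamma_l,\\
\Delta_k'&=-a_u\Delta_k+\gamma_{kl}\Delta_l+\Delta_k\Delta_l^\dagger\Delta_l+\tfrac12(\Gamma_l\Gamma_l^\dagger+\Delta_l\Delta_l^\dagger)\Delta_k-2\Gamma_l\Gamma_k^\dagger\Delta_l,\\
\Pi_k'&=-a_e\Pi_k+\gamma_{lk}\Pi_l+\Pi_k\Pi_l^\dagger\Pi_l+\tfrac12\Pi_l\Pi_l^\dagger\Pi_k,
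\end{aligned}\tag{4.1}
$$

where

$$
a_d=8g_s^2+\tfrac94g^2+\tfrac5{12}g_Y^2,\qquad a_u=a_d+g_Y^2,\qquad a_e=\tfrac94g^2+\tfrac{15}4g_Y^2 .
$$

The derivative $\mathcal V'$ acquires the variation of $\mathcal V$ under $\delta\Phi_a=\gamma_{ab}\Phi_b$, together with box terms quartic in the Yukawa matrices [12].

A *stable family* is a set of scalar and Yukawa parameter points, each with a chosen aligned direction $n$, that has the following property. Starting from any of its points, and for all initial gauge couplings in some nonempty open set, the solution remains in the family for small $|t|$, with $n$ continuous. Any RG-stable system of relations that implies alignment and does not involve the gauge couplings defines such a family. A relatively open subset of a stable family is again stable.

Let $H_u=\Delta_1\Delta_1^\dagger$ and $H_d=\Gamma_1\Gamma_1^\dagger$. We call a point *regular* if the masses within each charged fermion species are nonzero and distinct, and the Jarlskog determinant $\det[H_u,H_d]$ [15] is nonzero. The observed fermions satisfy these conditions. We call a point *balanced* if $\gamma^f\propto\mathbb 1$ for each $f=u,d,e$.

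**Result 2.** *In the aligned basis of a stable family, the following hold.*

*(i) At every point, $Z_7=0$ and $\gamma^u_{12}=\gamma^d_{12}=\gamma^e_{12}=0$.*

*(ii) At a regular point that is not balanced, $\Delta_2=\Gamma_2=0$. In the lepton mass basis, up to a relabeling of generations,*

$$
\Pi_2=\begin{pmatrix}0&0&\times\\0&0&\times\\\times&\times&0\end{pmatrix}\quad\text{or}\quad\Pi_2=\begin{pmatrix}0&\times&0\\0&0&\times\\\times&0&0\end{pmatrix},\tag{4.2}
$$

*where the entries $\times$ are arbitrary. Conversely, these conditions together with $Y_3=Z_6=Z_7=0$ define stable families.*

*(iii) At a regular balanced point, every species whose masses satisfy $m_3>m_1+m_2$ has tree-level flavor changing neutral currents (FCNCs).*

### A. The scalar potential

Consider first a stable family on which $Y_1\ne Y_2$. Describe it in the aligned basis, allowing all phases of $\Phi_2$ and all fermion bases. Let $I$ be the ideal of polynomials in the parameters, their conjugates and $(Y_1-Y_2)^{-1}$ that vanish on the family. The RG derivative is a first-order differential operator, which includes the basis rotation with

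$$
\omega=\frac{6Z_6Y_1+6Z_7Y_2+\gamma_{12}(Y_1+Y_2)}{Y_1-Y_2}.
$$

This operator is polynomial in the gauge couplings. By stability, each of its coefficients maps $I$ into $I$.

Let $N_u,N_d,N_e,N_Z,N_Y$ count the degree in the indicated couplings, including conjugates. The coefficients of $g_s^2,g^2,g_Y^2$ span the operators

$$
T_1=N_u+N_d,\qquad T_2=N_u+3N_e,\qquad T_3=N_e+4N_Z+2N_Y.
$$

Thus $I$ is homogeneous for all three gradings. The coefficient of $g^4$ is proportional to $\partial_A=\partial_{Z_1}+\partial_{Z_2}+\partial_{Z_3}$.

The part independent of the gauge couplings splits into pieces of distinct degrees $(T_1,T_2,T_3)$:

- the purely scalar part $\beta_Z$, of degree $(0,0,4)$;
- the parts $\beta_u,\beta_d,\beta_e$ that add two Yukawa matrices of one species, of degrees $(2,2,0)$, $(2,0,0)$ and $(0,6,2)$;
- the quark boxes, with $T_1=4$, and the lepton box, of degree $(0,12,0)$.

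Each piece therefore preserves $I$. Under $\delta\Phi_a=\gamma_{ab}\Phi_b$, the terms of $Z_6'$ that contain $Z_1,Z_2,Z_3$ are $\gamma_{12}(Z_1+Z_3)$. Together with eqs. (2.2) and (2.4), this gives

$$
\partial_A\beta_ZZ_6=18Z_6+6Z_7,\qquad\partial_A\beta_fZ_6=2\gamma^f_{12}.
$$

Since $Z_6\in I$, statement (i) follows. In particular $\omega\in I$, so the rotation can be dropped from now on.

In a general stable family, (i) extends by continuity to the closure of the set $Y_1\ne Y_2$. The remaining points form a stable family with $M=0$. Apply the same grading argument in a fixed basis. The equations $\beta_ZM=\beta_fM=0$, with $M_0\ne0$, give $P=0$ and $\gamma^f\propto\mathbb 1$. These points are balanced and have $Z_7=-Z_6=0$, which completes the proof of (i).

### B. The quark couplings

Restrict to the regular points that are not balanced, and put $\chi_f=\gamma^f_{11}-\gamma^f_{22}$. We have just seen that $Y_1\ne Y_2$ on a dense subset.

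If $\chi_e$ vanished on an open part of this subset, then $\beta_u\chi_e=2\gamma^e_{11}\chi_u$ and $\beta_d\chi_e=2\gamma^e_{11}\chi_d$ would vanish there too. Those points would be balanced. By continuity, it thus suffices to prove (ii) on the subfamily with $Y_1\ne Y_2$ and $\chi_e\ne0$.

Let $I_q\subset I$ consist of the polynomials in the quark Yukawa matrices alone, and let $N_k$ count the degree in $(\Delta_k,\Gamma_k)$. On such polynomials $T_1=N_1+N_2$, whereas $\beta_e=\gamma^e_{11}N_1+\gamma^e_{22}N_2$ modulo $I$. Since $\chi_e\ne0$, both $N_1$ and $N_2$ preserve $I_q$.

We may therefore remove the trace terms from $\beta_u$ and $\beta_d$, and retain only the terms of $N_2$-degree zero. These are the terms with $l=1$ in eq. (4.1). Call the resulting operators $\partial_u$ and $\partial_d$. Elements of $I_q$ vanish along the integral curves of either operator through points of the family.

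With $R_u=\Delta_2\Delta_1^\dagger$ and $R_d=\Gamma_1\Gamma_2^\dagger$, eq. (4.1) yields

$$
\begin{gathered}
\partial_uH_u=3H_u^2,\qquad\partial_uH_d=-\tfrac32\{H_u,H_d\},\qquad\partial_uR_u=\tfrac12H_uR_u+\tfrac52R_uH_u,\\
\partial_d{\rm Tr}R_u=-{\rm Tr}(H_dR_u)-2\,{\rm Tr}(H_uR_d),\\
\partial_u{\rm Tr}R_d=-2\,{\rm Tr}(H_dR_u)-{\rm Tr}(H_uR_d).
\end{gathered}\tag{4.3}
$$

By (i), ${\rm Tr}R_u$ and ${\rm Tr}R_d$ belong to $I_q$. The last two equations show that ${\rm Tr}(H_dR_u)$ and ${\rm Tr}(H_uR_d)$ do as well.

Take $H_u={\rm diag}(u_1,u_2,u_3)$ and put $f_i=1-3u_i\sigma$. Along the integral curve of $\partial_u$ with parameter $\sigma$,

$$
u_i\to u_i/f_i,\qquad(H_d)_{ij}\to(f_if_j)^{1/2}(H_d)_{ij},\qquad(R_u)_{ij}\to f_i^{-1/6}f_j^{-5/6}(R_u)_{ij}.
$$

Hence, for all small $\sigma$,

$$
\sum_i\frac{(R_u)_{ii}}{f_i}=0,\qquad\sum_{i,j}(R_u)_{ij}(H_d)_{ji}\left(\frac{f_i}{f_j}\right)^{1/3}=0.
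$$

The $u_i$ are distinct and nonzero, so the first equation gives $(R_u)_{ii}=0$. The six functions $(f_i/f_j)^{1/3}$ with $i\neq j$ have distinct monodromies and are therefore linearly independent. Thus $(R_u)_{ij}(H_d)_{ji}=0$.

In this basis $\det[H_u,H_d]$ is proportional to ${\rm Im}[(H_d)_{12}(H_d)_{23}(H_d)_{31}]$, so no off-diagonal element of $H_d$ vanishes. It follows that $R_u=0$ and hence $\Delta_2=0$. Interchanging the two quark species gives $\Gamma_2=0$.

### C. The lepton couplings

Now $\chi_u\ne0$, so the same argument applies to polynomials in $\Pi_1,\Pi_2$, with $T_3$ and $\beta_u$ in place of $T_1$ and $\beta_e$. Write $\Pi_1={\rm diag}(y_i)$ with $y_i>0$, $\Pi_2=(p_{ij})$ and $f_i=1-3y_i^2\sigma$. The $l=1$ flow is

$$
y_i\to y_if_i^{-1/2},\qquad p_{ij}\to p_{ij}f_i^{-1/6}f_j^{-1/3}.
$$

The vanishing of $\gamma^e_{12}$ along this flow gives $p_{ii}=0$.

Applying the lepton box to $Z_7\in I$ shows that ${\rm Tr}(\Pi_2^\dagger\Pi_2\Pi_1^\dagger\Pi_2)\in I$. Therefore

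$$
\sum_{i,j,k\ {\rm distinct}}y_i\,p_{kj}^*p_{ki}p_{ij}\,f_i^{-1}f_j^{-2/3}f_k^{-1/3}=0.
$$

The monodromies are again distinct, so each product $p_{kj}p_{ki}p_{ij}$ vanishes.

Draw an arrow $i\to j$ whenever $p_{ij}\ne0$. If some pair of generations is not joined, we obtain the first texture of eq. (4.2). Otherwise every choice of one arrow per pair must form a directed cycle. This excludes double arrows and gives the second texture.

For the converse, note that these Yukawa sectors are invariant under $\Phi_2\to-\Phi_2$ and $\Phi_2\to e^{2\pi i/3}\Phi_2$ respectively, combined with lepton rephasings. Eq. (4.1) contains no scalar parameters, so it preserves this invariance. Thus $\gamma_{12}$ and the box contributions to $Z_6'$ and $Z_7'$ remain zero, and $Y_3=Z_6=Z_7=0$ persists. This proves (ii).

Off-diagonal lepton couplings protected by a discrete symmetry have been used in model building [16]. For the second texture, however, a nonzero $Z_5$ breaks the $\mathbb Z_3$ symmetry without disturbing the one-loop stability.

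### D. The balanced case

By (ii), a regular balanced point is not a limit of unbalanced points. The regular balanced points thus form a stable family. In a fixed basis its ideal contains the traceless part of each $\gamma^f$ and is preserved by $\beta_f$. On the matrices of species $f$, the trace terms of $\beta_f$ are an overall rescaling and can be removed.

Suppose that both Yukawa matrices of species $f$ are diagonal in the mass basis. Let $v_i\in\mathbb C^2$ consist of their $i$th diagonal entries. The remaining flow is $dv_i/d\sigma=\frac32|v_i|^2v_i$, so

$$
\sum_i\frac{v_iv_i^\dagger}{1-3|v_i|^2\sigma}\propto\mathbb 1 .
$$

Each residue must be proportional to $\mathbb 1$. A single rank-one term is not, so all three $|v_i|$ are equal.

The $2\times3$ matrix $(v_1\,v_2\,v_3)$ has orthogonal rows of equal length. Complete it to a multiple of a unitary matrix. The entries of the added row have equal moduli, and this row is orthogonal to $(m_1,m_2,m_3)$. The triangle inequality gives $m_3\le m_1+m_2$, which proves (iii).

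The balanced alternative cannot be omitted. To see this, consider the softly broken $S_3$ model of Refs. [17,18], whose tree-level alignment was noted in Ref. [18]. Let the doublets transform as $\mathbf 2$ and each fermion field as $\mathbf 1\oplus\mathbf 2$. In a complex basis, the quartic couplings satisfy $Z_1=Z_2$ and $Z_5=Z_6=Z_7=0$.

Take $Y_1=Y_2$ and arbitrary complex $Y_3\neq0$. The mass beta functions are linear in the $Y_i$ and covariant under $S_3$. By the spurion reasoning used in Refs. [9,10], $Y_1=Y_2$ is then preserved to all orders. The direction $(z,z^*)/\sqrt2$, with $z=e^{i\theta}$ fixed by the phase of $Y_3$, is aligned at every scale. Schur's lemma gives $\gamma^f\propto\mathbb 1$.

The mass matrices are proportional to

$$
\begin{pmatrix}0&q_fz^*&q_fz\\r_fz&0&x_fz^*\\r_fz^*&x_fz&0\end{pmatrix},
$$

with determinant $2x_fq_fr_f\cos3\theta$. Put $B_f=q_fx_f^*$. Evaluating the commutator in the basis $(1,0,0)$, $(0,z,\pm z^*)/\sqrt2$ gives

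$$
\det[H_u,H_d]\propto\sin^26\theta\;{\rm Im}(B_u^*B_d)\,\bigl|B_u|r_d|^2-B_d|r_u|^2\bigr|^2 .
$$

Generic points are therefore regular. At such a point, a unitary symmetry that fixes the first Higgs basis doublet commutes with $H_u$ and $H_d$, so it acts on all quarks by a common phase. Since $\Delta_2\ne0$, it also fixes the second doublet. CP is violated as well. Thus, once fermions are included, stable alignment need not be accompanied by an unbroken symmetry acting on the doublets. We do not claim that this example fits the flavor data.

## V. Conclusions and future directions

In the bosonic sector, the potentials classified by Haber and Silva exhaust all potentials that remain aligned over any range of scales at one loop. Neither the relations of Refs. [7–10] nor any tuning of parameters can enlarge that set.

With Yukawa couplings, the regular points of stable families fall into the classes of Table II. The observed masses satisfy $m_3>m_1+m_2$ in all three species. Hence the absence of tree-level FCNCs at a single scale already selects the IDM. In particular, models of Types I, II, X and Y, and flavor-aligned models, admit stable exact alignment only when they reduce to the IDM.

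**Table II.** Regular points of stable families, for the observed mass hierarchies. All have $Y_3=Z_6=Z_7=0$.

| Class | $\Delta_2,\Gamma_2$ | $\Pi_2$ | Tree-level FCNCs |
|---|---|---|---|
| IDM | $0$ | $0$ | none |
| $\mathbb Z_2$ texture | $0$ | first form in eq. (4.2) | leptons |
| $\mathbb Z_3$ texture | $0$ | second form in eq. (4.2) | leptons |
| balanced | $\gamma^{u},\gamma^d\propto\mathbb 1$ | $\gamma^e\propto\mathbb 1$ | all three species |

Two questions are not settled here. We have not enumerated the balanced Yukawa sectors. In addition, Result 2, unlike Result 1, does not cover relations that tie the other parameters to the gauge couplings. Extending the singularity analysis to the Yukawa sector would address the latter.

## Appendix A: The real solutions of $\mathcal B(Z)=Z$

Suppose first that $P=0$. If $E=0$, then $A=\frac1{16}$. Otherwise eq. (2.3) shows that the $k$ nonzero eigenvalues of $E$ have a common value $e$, with

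$$
12A+(16-4k)e=1,\qquad A^2+(2k-4)Ae+ke^2=0.
$$

The only real solution is $k=1$, $A=e=\frac1{24}$.

If $P\ne0$, then $P$ is an eigenvector of $E$. Choose a basis with $E$ diagonal and $P$ along the third axis, so that $Z_6=Z_7=0$, $Z_5$ is real and $Z_1\ne Z_2$. Both $Z_1$ and $Z_2$ solve $12x^2-x+\Sigma=0$. Hence $S=\frac1{12}$ and $\Sigma<\frac1{48}$. The remaining equations are

$$
\tfrac12\tau-\tau^2=12Z_4^2+24Z_5^2,\qquad(Z_4\pm Z_5)\left(2\tau\pm8Z_5-\tfrac56\right)=0.
$$

The first gives $12\Sigma=2\tau^2+\frac12\tau$, and so $\tau<\frac14$.

If both $Z_4\pm Z_5$ are nonzero, then $\tau=\frac5{12}$, which is excluded. If exactly one is nonzero, then $36Z_5^2\le\frac1{16}$, so $2\tau+8|Z_5|<\frac56$, which is also excluded. Thus $Z_4=Z_5=\tau=0$, and the quartic potential is $\frac1{24}(\phi^\dagger\phi)^2$ for a single doublet $\phi$.

It remains to impose $Z_6=0$. The first solution gives case (a) of Table I. For the second, $n$ is perpendicular or parallel to the distinguished eigenvector of $E$, giving (b$_\pm$) or (c$_1$). For the third, $\phi$ is $\Phi_1$ or $\Phi_2$, giving (c$_0$) or (d).

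## Appendix B: Case (d) with $\eta\to0$

We write $O_*(s^p)$ for a quantity that is $O(s^{p-\nu})$ for every $\nu>0$.

### 1. Absence of fractional powers

Put $\epsilon=1/(12Z_2)$, so that $\epsilon/s\to1$, and define $\ell$ by $d\ell=-ds/\epsilon$. In this subsection quartic couplings are multiplied by $\epsilon$, $W$ is multiplied by $\epsilon^2$, and a dot means $d/d\ell$.

Eliminate $Z_1$ by eq. (3.6). Assign weight $\frac12$ to $\eta$ and $\tau$, weight $\frac56$ to $\delta$, and weight $1$ to $\rho$, $W$ and $\epsilon$. Let $[p]$ denote terms of weight at least $p$. Eqs. (3.5) and (3.7) become

$$
\begin{aligned}
\dot\epsilon&=\epsilon(-1+[1]),&\dot W&=W(-1-2\eta+8\tau+[1]),\\
\dot\tau&=-\tfrac12\tau+[1],&\dot\eta&=-\tfrac12\eta+\tau+[\tfrac32],\\
\dot\delta&=-\tfrac56\delta+[\tfrac43],&\dot\rho&=(-\tfrac56+2\tau)\rho-4(1+4\eta)W-\tfrac{16}9\delta^2+[2],
\end{aligned}\tag{B.1}
$$

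and

$$
\tfrac13\rho=8(1+10\eta)W-\eta\tau^2-5\tau\rho+\tfrac{56}9\delta^2+[2].\tag{B.2}
$$

Differentiation does not lower the weight. Differentiating eq. (B.2) and eliminating $\rho$ gives

$$
2\eta(\tau^2-96W)+3\tau(208W-\tau^2)-\tfrac{124}9\delta^2=[2].\tag{B.3}
$$

All these variables tend to zero, and the eigenvalues of the linear part of eq. (B.1) are at most $-\frac12$. The variables therefore decay exponentially in $\ell$. We can choose the origin of $\ell$ so that $se^\ell\to1$, and all of them are then $O_*(s^{1/2})$. Variation of constants and eq. (B.2) give

$$
\begin{gathered}
W=W_0e^{-\ell}+O_*(s^{3/2}),\qquad\rho=O_*(s),\qquad\delta=\delta_0e^{-5\ell/6}+O_*(s^{4/3}),\\
\tau=\tau_0e^{-\ell/2}+O_*(s),\qquad\eta=(\tau_0\ell+\eta_0)e^{-\ell/2}+O_*(s).
\end{gathered}
$$

Here $W_0>0$, because $W\not\equiv0$ and $\dot W/W+1$ is integrable.

At order $e^{-3\ell/2}$, eq. (B.3) requires

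$$
2(\tau_0\ell+\eta_0)(\tau_0^2-96W_0)+3\tau_0(208W_0-\tau_0^2)=0
$$

identically in $\ell$. If $\tau_0\ne0$, then $\tau_0^2$ would equal both $96W_0$ and $208W_0$. Hence $\tau_0=0$, and then $\eta_0=0$. The order $e^{-5\ell/3}$ next gives $\delta_0=0$.

Restoring the normalization of Section III, we have shown that

$$
Z_1,Z_3,Z_4,Z_5=O_*(1),\qquad Z_7,\ \omega=O(s^{-1/2}),\qquad\eta=O_*(s).\tag{B.4}
$$

### 2. Reduction to a softly broken U(1)-symmetric potential

By eq. (B.4), the aligned basis has a limit as $s\to0$. It differs from this limit by a rotation through an angle $\vartheta=O(s^{1/2})$, with $\vartheta\not\equiv0$. Denote the parameters in the fixed limiting basis by $\lambda_i$ and $m_{ij}^2$. Then

$$
\lambda_{1,3,4,5}=O_*(1),\qquad\lambda_6=O_*(s^{1/2}),\qquad\lambda_7=O(s^{-1/2}),\qquad m_{11}^2/m_{22}^2=O_*(s).
$$

The equation for $1/\lambda_2$ gives $12\lambda_2=1/s+O(1)$.

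The quantity $Q=s^{1/6}|\lambda_5|+|\lambda_6|+s^{3/5}|\lambda_7|$ tends to zero. In its derivative, the terms of order $1/s$ cancel for $\lambda_5$ and are negative for $\lambda_7$. Eq. (2.2) thus gives $dQ/ds\le Cs^{-14/15}Q$ almost everywhere, with $C$ constant. The coefficient is integrable, so Gronwall's inequality implies $Q\equiv0$. That is, $\lambda_5=\lambda_6=\lambda_7=0$.

Let $L=\lambda_3+\lambda_4$. The condition $Z_6=0$ is now $\tan^2\vartheta=(\lambda_1-L)/(\lambda_2-L)$. Combining it with $Y_3=0$ gives $m_{12}^2\not\equiv0$ and

$$
\lambda_1-L=\frac{(m_{12}^2)^2(\lambda_2-\lambda_1)^2}{(m_{22}^2-m_{11}^2)^2(\lambda_2-L)}.\tag{B.5}
$$

### 3. The integer powers

The bounds above exclude the homogeneous solutions $s^{-1/2}$ for $4\lambda_3+2\lambda_4$, $s^{-1/6}$ for $\lambda_4$, and $s^0$ for $m_{11}^2$. Put $a=\lambda_1(0)$ and $G=G_0+G_1s+\dots$. Successive integration of eq. (2.2) gives, with errors $o(s^2)$,

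$$
\begin{aligned}
12s\lambda_2&=1-4G_0s^2,\\
\lambda_1&=a-(12a^2+G_0)s+\left[12a(12a^2+G_0)-\tfrac12G_1\right]s^2,\\
L&=-\left(\tfrac12U_0+\tfrac97V_0\right)s+\left[a\left(\tfrac65U_0+\tfrac{108}{91}V_0\right)-\tfrac3{10}U_1-\tfrac9{13}V_1\right]s^2,\\
s^{1/2}m_{22}^2&\propto1+G_0s^2,\qquad m_{11}^2/m_{22}^2=\tfrac43U_0s^2,\\
m_{12}^2&\propto1+\left(\tfrac12U_0+\tfrac{27}7V_0\right)s^2 .
\end{aligned}
$$

Both constants of proportionality are nonzero. The right-hand side of eq. (B.5) thus has a positive limit, so $a>0$, and it equals

$$
a\left[1-24as+\left(432a^2+\tfrac{67}6U_0+\tfrac{135}7V_0\right)s^2+o(s^2)\right].
$$

At order $s$, eq. (B.5) gives $12a^2=\frac14U_0+\frac3{14}V_0$. Using this relation, the order $s^2$ gives

$$
a\left(\tfrac{281}{30}U_0+\tfrac{99}{13}V_0\right)+\tfrac3{40}U_1+\tfrac3{52}V_1=0.
$$

By eq. (3.1), the left-hand side is strictly positive. This contradiction excludes the last case.
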